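\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\h}{\hbar}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\Op}{\operatorname{Op}_\h}
\newcommand{\Opw}{\operatorname{Op}^w_\h}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{{\sc Theorem}}
\newtheorem{prop}[equation]{{\sc Proposition}}
\newtheorem{lem}[equation]{{\sc Lemma}}
\newtheorem{defn}[equation]{{\sc Definition}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[A short proof of strong scarring]{A short proof of strong scarring for logarithmic quasimodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

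\begin{document}

\begin{abstract}
Let $P(\h)$ be a semiclassical pseudodifferential operator on a compact manifold, whose classical flow has a linearly unstable closed orbit $\gamma$. On surfaces, Eswarathasan and Nonnenmacher proved that for each $\eps>0$ some quasimodes of width $\eps\h/|\log\h|$ put an explicit positive weight on $\gamma$. We give a short proof of their theorem, in which two commutator estimates replace the quantum normal form and the long time expansion of wavepackets. The proof works in every dimension, and improves the leading term of the weight by any factor smaller than $3\sqrt3/2$.
\end{abstract}

\maketitle

\section{Introduction}

A wavepacket launched along a closed orbit with expansion rate $\lambda>0$ stays close to that orbit until the Ehrenfest time $|\log\h|/2\lambda$. The energy scale dual to this time is $\h/|\log\h|$. It is a critical scale in Quantum Chaos. In negative curvature, states with a much sharper energy cannot concentrate entirely on a closed geodesic \cite{An08,AN07}, and eigenstates are conjectured to equidistribute \cite{RS94}. This article is about the concentration which remains possible at the critical scale.

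Let $(\psi_\h)_{\h\to0}$ be normalized states in $L^2(M)$. A measure $\mu_{sc}$ on $T^*M$ is a \emph{semiclassical measure} of this family if, along some subsequence,
$$
\la\Op(g)\psi_\h,\psi_\h\ra\longrightarrow\int g\,d\mu_{sc}\qquad\text{for all }g\in C_c^\infty(T^*M).
$$
One speaks of a \emph{strong scar} on a closed orbit $\gamma$ when all these measures give positive weight to $\gamma$.

\begin{defn}
Normalized states $\psi_\h$ are \emph{quasimodes} of $P(\h)$, with center $E_\h$ and width $f(\h)$, if $\|(P(\h)-E_\h)\psi_\h\|\le f(\h)$ for all small $\h$.
\end{defn}

On compact hyperbolic surfaces, Brooks \cite{Br15} found strongly scarred quasimodes of width $\eps\h/|\log\h|$ for every $\eps>0$. Eswarathasan and Nonnenmacher \cite{EN17} extended this to a hyperbolic orbit of a general Hamiltonian on a surface. Their main theorem provides centers $E_\h=E_0+\cO(\h/|\log\h|)$, where $E_0$ is the energy of the orbit, and the weight
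\begin{equation}\label{e:EN}
\mu_{sc}(\gamma)\ \ge\ \frac{2}{3\sqrt3}\,\frac{\eps}{\pi\lambda}+\cO\big((\eps/\lambda)^2\big).
\end{equation}

We work in the following setting. The manifold $M$ is compact, Riemannian, without boundary, and of dimension $d\ge2$. The operator $P=P(\h)\in\Psi^m_\h(M)$ is self-adjoint and elliptic. As in \cite{EN17}, its principal symbol $p$ does not depend on $\h$. The flow $\Phi^t=\exp(tH_p)$ has a closed orbit $\gamma$ in a regular level $p^{-1}(E_0)$, of primitive period $T_\gamma$. We write the spectral radius of its linearized Poincar\'e map as $e^{\lambda T_\gamma}$, and we assume that $\lambda>0$. For $d=2$ this says exactly that $\gamma$ is hyperbolic with expansion rate $\lambda$.

\begin{theo}\label{t:main}
Let $\beta\in(0,1)$. There is $R>0$ such that, for every $\eps>0$, the operator $P(\h)$ has quasimodes $(\psi_\h)_{\h\to0}$ of width $\eps\h/|\log\h|$, with centers
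$$
|E_\h-E_0|\le (R+\eps)\frac{\h}{|\log\h|}\,,
$$
all of whose semiclassical measures satisfy
\begin{equation}\label{e:weight}
\mu_{sc}(\gamma)\ \ge\ \delta:=\frac{2\beta}{\pi}\int_0^{\beta\eps/2\lambda}\frac{\sin^2y}{y^2}\,dy
\ =\ \beta^2\frac{\eps}{\pi\lambda}+\cO\big((\eps/\lambda)^3\big).
\end{equation}
\end{theo}

The case $d=2$, $\beta^2=2/(3\sqrt3)$ gives the main theorem of \cite{EN17}, including \eqref{e:EN}. We deduce Theorem~\ref{t:main} from the existence of a logarithmic quasimode which stays on $\gamma$ for almost the whole Ehrenfest time.

\begin{prop}\label{p:loc}
Let $\beta\in(0,1)$. There are $C_\beta>0$, normalized states $v_\h$ and orthogonal projectors $\Pi_\h$ on $L^2(M)$ such that, as $\h\to0$:
\begin{itemize}
\item[(i)] $\|(P-E_0)v_\h\|\le C_\beta\,\h/|\log\h|$;
\item[(ii)] $\|\Pi_\h e^{-itP/\h}v_\h\|\to1$, uniformly for $|t|\le\beta|\log\h|/2\lambda$;
\item[(iii)] $\|\Pi_\h(I-\Op(g))\|\to0$ for each $g\in C_c^\infty(T^*M)$ equal to $1$ near $\gamma$.
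\end{itemize}
\end{prop}

\begin{rem}
In \cite{EN17} the weight \eqref{e:EN} is derived from the width of a fully localized quasimode, whose constant must therefore be brought close to $\pi\lambda$. We neither prove nor use that auxiliary estimate. Our weight comes from the length of the time interval in (ii), and $C_\beta$ only affects $R$.
\end{rem}

\subsection{Discussion of related results}

The closest work is \cite{EN17}. There $P$ is conjugated near the whole orbit to Sj\"ostrand's quantum Birkhoff normal form, taken to high order. A Gaussian beam is evolved by a Dyson series, the overlaps of the resulting squeezed states are computed, and the remainders are handled in an exotic symbol class. None of these steps is needed below. Eswarathasan and Silberman \cite{ES18} also use a normal form, to obtain scars on totally geodesic submanifolds of hyperbolic manifolds. To our knowledge, Theorem~\ref{t:main} is new for general operators when $d\ge3$.

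Several of our ingredients have appeared before. Narrowing a quasimode by a time average is the method of Vergini and Schneider \cite{VS05} and of \cite{FND03,Br15,EN17}. A final projection on a short spectral window is used in \cite{EN17}, following \cite{Br15}. Dyatlov and Waters \cite{DW16} build a short Gaussian beam in a flow box, on a trajectory which is not closed, and our initial state is of the same kind. They localize its evolution by iterating Egorov's theorem in exotic classes. We apply instead Gronwall's lemma to a quadratic observable, a device found in the works of Golse and Paul \cite{GP21} and of Cotler and Hern\'andez \cite{CH25}. The contraction argument of Lemma~\ref{l:return} is the classical one for the operator equation $AX-XB=Y$, see \cite{BR97}. Finally, passing from time to energy by Plancherel's formula is the mechanism of Kato's smoothing theory \cite{Ka66}. Bony, Burq and Ramond \cite{BBR10} derive resolvent lower bounds from Ehrenfest time localization in a similar spirit.

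\subsection{Outline of the proof}

1) \textbf{Two observables.} Floquet theory gives a function $q$, comparable near $\gamma$ to the squared distance to $\gamma$, and an unstable coordinate $z$. Under the quantum evolution, the mean value of $q$ grows at a rate barely larger than $2\lambda$. The quantization of $z$ is multiplied by $e^{\nu t}$, with $\re\nu=\lambda$, up to an error controlled by $q$.

2) \textbf{A beam which does not return.} We place a short beam at distance $\h^{1/2-\alpha}$ from $\gamma$, slightly more than its thickness. As the value of $z$ on the beam grows, the evolved beam becomes almost orthogonal to the initial one.

3) \textbf{Time averaging.} The norm of a time average of the beam is therefore determined by short times, for which the evolution is close to a translation. This gives Proposition~\ref{p:loc}.

4) \textbf{Averaging over windows.} Plancherel's formula bounds from below the mean weight on $\gamma$ of the projections of $v_\h$ on all spectral windows of the required size. One window does at least as well as the mean.

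\section{Semiclassical preliminaries}

Throughout, $\h$ is small and scalar products are linear in the first argument. Remainders in operator identities are measured in the $L^2$ operator norm. We set
$$
L=(P-E_0)/\h,\qquad U(t)=e^{-itL}.
$$
The textbook facts in this section are all that we use from semiclassical analysis.

\subsection{Symbol calculus}
Let $\cA=\C+C_c^\infty(T^*M)$, an algebra of $\h$-independent symbols. We fix a quantization with $\Op(1)=I$ and $\Op(g)^*=\Op(\bar g)$. For $f,g\in\cA$ these operators are uniformly bounded, preserve the domain of $P$, and satisfy
\begin{gather}
\Op(f)\Op(g)=\Op(fg)+\cO(\h),\label{e:prod}\\
i[L,\Op(g)]=\Op(H_pg)+\cO(\h),\label{e:comm}\\
g\ge0\ \Longrightarrow\ \Op(g)\ge-C\h.\label{e:garding}
\end{gather}
The last line is the sharp G\aa rding inequality. See \cite[Chapters 4 and 14]{Z12}.

\subsection{A flow box at one point}
Fix $\rho_0\in\gamma$, and write $(s,x;\tau,\xi)$ for the coordinates of $T^*(\R_s\times\R_x^{d-1})$. Since $dp(\rho_0)\neq0$, Darboux's theorem \cite[Theorem 21.1.6]{Ho85} gives a symplectic chart $\kappa$, defined near $0$, with
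$$
\kappa(0)=\rho_0,\qquad p\circ\kappa=E_0+\tau.
$$
In this chart the flow is translation in $s$. We quantize $\kappa$ by a microlocally unitary operator, and cut it off near $0$ \cite[Chapters 11 and 12]{Z12}. This yields uniformly bounded operators $F:L^2(\R^d)\to L^2(M)$, with range in $C^\infty(M)$, such that
\begin{equation}\label{e:F}
\begin{gathered}
F^*F=\Opw(\theta)+\cO(\h),\qquad (P-E_0)F=F\,(-i\h\partial_s)+\cO(\h),\\
\Op(g)F=F\Opw(\tilde g)+\cO(\h)\quad\text{for each }g\in\cA.
\end{gathered}
\end{equation}
Here $\Opw$ is the Weyl quantization. The symbols $\theta,\tilde g\in C_c^\infty(T^*\R^d)$ are equal to $1$ and to $g\circ\kappa$ respectively on a neighbourhood $V$ of $0$, which does not depend on $g$. This statement is local at $\rho_0$, and involves neither the periodicity nor the instability of $\gamma$.

\section{Two observables attached to the orbit}

Let $\beta\in(0,1)$ be given. We fix $\alpha\in(0,1/4)$ so small that $(1-\alpha)(1-4\alpha)\ge(1+\alpha)\beta$, and we put $\Lambda=(1+\alpha)\lambda$.

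\begin{lem}\label{l:floquet}
There exist functions $z_1,\dots,z_n\in C_c^\infty(T^*M)$ vanishing on $\gamma$, a function $q\in\cA$, and $\nu\in\C$ with $\re\nu=\lambda$, with the following properties.
\begin{itemize}
\item[(a)] $q=\sum_j|z_j|^2$ near $\gamma$, and $q$ has a positive lower bound outside each neighbourhood of $\gamma$.
\item[(b)] With $z=z_n$, we have $|H_pq|\le2\Lambda q$ and $|H_pz-\nu z|\le Cq$ on $T^*M$.
\item[(c)] $dz(\rho_0)$ does not vanish identically on $\ker dp(\rho_0)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $N_t=T_{\Phi^t(\rho_0)}(T^*M)/\R H_p$ be the normal spaces of $\gamma$, of dimension $n=2d-1$. Let $D_t:N_0\to N_t$ be the linearized flow. The eigenvalues of $D_{T_\gamma}$ are $1$ and those of the linearized Poincar\'e map, which is symplectic. Hence $D_{T_\gamma}=e^{T_\gamma B}$ on $N_0\otimes\C$, where the eigenvalues of $B$ have real parts in $[-\lambda,\lambda]$, and one of them, $\nu$, has real part $\lambda$. We identify $N_0\otimes\C$ with $\C^n$ through a rescaled Jordan basis, so that $B$ is upper triangular, $B_{nn}=\nu$, and the off-diagonal part of $B$ has norm at most $(\Lambda-\lambda)/2$.

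The injective maps $e^{tB}D_t^{-1}:N_t\to\C^n$ are $T_\gamma$-periodic in $t$, because $D_{t+T_\gamma}=D_tD_{T_\gamma}$. Using a tubular neighbourhood, choose $\mathbf z=(z_1,\dots,z_n)\in C_c^\infty(T^*M;\C^n)$ which vanishes on $\gamma$ and has these maps as normal differentials. Near $\gamma$ we have $|\mathbf z|\asymp\dist(\cdot,\gamma)$, and $\mathbf z\circ\Phi^t-e^{tB}\mathbf z$ vanishes on $\gamma$ together with its differential. Differentiating at $t=0$ gives
$$
H_p\mathbf z=B\mathbf z+\cO(|\mathbf z|^2)\quad\text{near }\gamma.
$$
So on a small compact neighbourhood $\mathcal N$ of $\gamma$,
$$
|H_pz-\nu z|\le C|\mathbf z|^2,\qquad \big|H_p|\mathbf z|^2\big|\le(\lambda+\Lambda)|\mathbf z|^2+C|\mathbf z|^3\le2\Lambda|\mathbf z|^2.
$$
Take a smooth, concave, nondecreasing $f$ on $[0,\infty)$, with $f(y)=y$ near $0$ and $f$ constant for $y\ge\frac12\min_{\partial\mathcal N}|\mathbf z|^2$. Set $q=f(|\mathbf z|^2)$ on $\mathcal N$, and extend $q$ by that constant. Then (a) holds, and (b) follows since $0\le yf'(y)\le f(y)$.

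At $\rho_0$ we have $dz\ne0$ and $dz\circ d\Phi^{T_\gamma}=e^{\nu T_\gamma}dz$, whereas $dp\circ d\Phi^{T_\gamma}=dp$. Since $|e^{\nu T_\gamma}|>1$, the form $dz$ is not a multiple of $dp$. This is (c).
\end{proof}

We quantize these functions by setting
$$
Z=\Op(z),\qquad Q=\Op(q)+C_0\h,\qquad \|v\|_Q^2=\la Qv,v\ra.
$$
Apply \eqref{e:garding} to $q$ and to $2\Lambda q\mp H_pq$, and use \eqref{e:comm}. For $C_0>0$ large enough we obtain
\begin{equation}\label{e:Q}
Q\ge\h,\qquad \pm\, i[L,Q]\le2\Lambda Q.
\end{equation}
The next lemma is our only source of information about long times.

\begin{lem}\label{l:evol}
There is $C>0$ such that, for all $v,w\in L^2(M)$,
\begin{align}
\|U(t)v\|_Q&\le e^{\Lambda|t|}\|v\|_Q, &&t\in\R,\label{e:gronwall}\\
\big|\la U(t)Zv,w\ra-e^{-\nu t}\la U(t)v,Z^*w\ra\big|&\le Ce^{\Lambda t}\|v\|_Q\|w\|_Q, &&t\ge0.\label{e:ladder}
\end{align}
\end{lem}

\begin{proof}
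The derivative of $\|U(t)v\|_Q^2$ is $\la i[L,Q]U(t)v,U(t)v\ra$. So \eqref{e:gronwall} follows from \eqref{e:Q} and Gronwall's lemma.

Let $W=i[L,Z]-\nu Z=\Op(H_pz-\nu z)+\cO(\h)$. By Lemma~\ref{l:floquet}(b), \eqref{e:garding} and $Q\ge\h$, the real and imaginary parts of $W$ lie between $-CQ$ and $CQ$. Hence $|\la Wv,w\ra|\le 2C\|v\|_Q\|w\|_Q$. Differentiating $e^{-\nu t'}U(t-t')ZU(t')$ in $t'$ gives
$$
e^{-\nu t}ZU(t)-U(t)Z=\int_0^te^{-\nu t'}\,U(t-t')\,W\,U(t')\,dt'.
$$
By \eqref{e:gronwall}, the left side of \eqref{e:ladder} is therefore at most
$$
2C\int_0^te^{-\lambda t'}\|U(t')v\|_Q\,\|U(t'-t)w\|_Q\,dt'\le\frac{2C}{\lambda}\,e^{\Lambda t}\|v\|_Q\|w\|_Q.
$$
\end{proof}

\section{A Gaussian beam next to the orbit}

We use the distance and the time
$$
r=\h^{1/2-\alpha},\qquad T=\frac{(1-4\alpha)|\log\h|}{2\Lambda}.
$$
They satisfy
\begin{equation}\label{e:scales}
\h^{1/2}/r=re^{\Lambda T}=\h^\alpha,\qquad r^2\le\h^{1/2},\qquad (1-\alpha)T\ge\frac{\beta|\log\h|}{2\lambda}.
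\end{equation}

\subsection{Construction of the beam}
By Lemma~\ref{l:floquet}(c), and since $z$ vanishes on $\gamma$, the function $z\circ\kappa$ has a nonzero derivative at $0$ in some direction $(0,x_0;0,\xi_0)$. Fix $s_0>0$ such that $(s,rx_0;0,r\xi_0)\in V$ for $|s|\le s_0$ and all small $\h$. Then
$$
\rho(s)=\kappa(s,rx_0;0,r\xi_0),\qquad |s|\le s_0,
$$
is a piece of trajectory at distance $\cO(r)$ from $\gamma$. Put $\zeta=z(\rho(0))$. The choice of $(x_0,\xi_0)$ and Lemma~\ref{l:floquet}(b) give
\begin{equation}\label{e:zeta}
|\zeta|\asymp r,\qquad z(\rho(s))=\zeta e^{\nu s}+\cO(r^2).
\end{equation}
To a profile $a\in C_c^\infty((-s_0,s_0))$ we associate the beam
$$
Ja=F(a\otimes\varphi),\qquad \varphi(x)=(\pi\h)^{-\frac{d-1}4}\exp\Big(\frac{ir\xi_0\cdot x}{\h}-\frac{|x-rx_0|^2}{2\h}\Big).
$$
Clearly $\|Ja\|\le C\|a\|$. We also use the norm $\|a\|_*=\|a\|+\h^{1/2}\|a'\|$.

\begin{lem}\label{l:beam}
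With constants independent of $\h$ and of the profiles $a,b$:
\begin{itemize}
\item[(a)] $\|LJa+iJa'\|\le C_1\|a\|$;
\item[(b)] $\la Ja,Jb\ra=\la a,b\ra+\cO(\h^{1/2}\|a\|_*\|b\|_*)$;
\item[(c)] $\|ZJa-\zeta J(e^{\nu s}a)\|+\|Z^*Ja-\bar\zeta J(e^{\bar\nu s}a)\|\le C\h^{1/2}\|a\|_*$;
\item[(d)] $\|Ja\|_Q\le Cr\|a\|_*$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows at once from the second identity in \eqref{e:F}. Let $y_1,\dots,y_n$ denote $\tau$ and the components of $x-rx_0$ and $\xi-r\xi_0$. For $f\in C_c^\infty(T^*\R^d)$, Taylor's formula gives
$$
f=f(s,rx_0;0,r\xi_0)+\sum_jf_jy_j,
$$
where the $f_j$ are bounded with all their derivatives, uniformly in $\h$. Since $y_j$ is affine, $\Opw(f_jy_j)=\Opw(f_j)\Opw(y_j)+\cO(\h)$. The operators $\Opw(f_j)$ are uniformly bounded, and $\|\Opw(y_j)(a\otimes\varphi)\|\le\h^{1/2}\|a\|_*$. Therefore
$$
\Opw(f)(a\otimes\varphi)=\big(f(s,rx_0;0,r\xi_0)\,a\big)\otimes\varphi+\cO(\h^{1/2}\|a\|_*).
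$$
We insert this in \eqref{e:F}. The choice $f=\theta$ gives (b), and the choice $f=\tilde g$ gives
\begin{equation}\label{e:mult}
\Op(g)Ja=J\big((g\circ\rho)\,a\big)+\cO(\h^{1/2}\|a\|_*)\qquad\text{for each }g\in\cA.
\end{equation}
Taking $g=z$ and $g=\bar z$, and using \eqref{e:zeta} with $r^2\le\h^{1/2}$, we get (c).

Finally, Lemma~\ref{l:floquet}(a) implies $q\le C(\sum_j|z_j|^2+q^2)$ on $T^*M$. By \eqref{e:prod} and \eqref{e:garding},
$$
\|Ja\|_Q^2\le C\Big(\sum_j\|\Op(z_j)Ja\|^2+\|\Op(q)Ja\|^2+\h\|a\|^2\Big).
$$
The functions $z_j\circ\rho$ and $q\circ\rho$ are $\cO(r)$, so \eqref{e:mult} gives (d).
\end{proof}

\subsection{The beam does not return}
We fix $t_0>0$, independent of $\h$, with $4t_0\le s_0$ and $20C_1t_0\le1$.

\begin{lem}\label{l:return}
For $a,b\in C_c^\infty((-t_0,t_0))$ and $3t_0\le|t|\le T$,
$$
|\la U(t)Ja,Jb\ra|\le C\h^\alpha\|a\|_*\|b\|_*.
$$
\end{lem}

\begin{proof}
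By symmetry we may assume $t>0$. Let $K(t)<\infty$ be the supremum of the left side over all such profiles with $\|a\|_*,\|b\|_*\le1$. For these profiles,
$$
\|e^{-\nu s}a\|_*,\ \|e^{\bar\nu s}b\|_*\ \le\ e^{\lambda t_0}(1+|\nu|\h^{1/2}).
$$
We apply \eqref{e:ladder} to $v=J(e^{-\nu s}a)$ and $w=Jb$. Lemma~\ref{l:beam}(c,d) gives
$$
Zv=\zeta Ja+\cO(\h^{1/2}),\quad Z^*w=\bar\zeta J(e^{\bar\nu s}b)+\cO(\h^{1/2}),\quad \|v\|_Q\|w\|_Q\le Cr^2.
$$
After division by $\zeta$ we find
$$
\la U(t)Ja,Jb\ra=e^{-\nu t}\big\la U(t)J(e^{-\nu s}a),J(e^{\bar\nu s}b)\big\ra+\cO\big(\h^{1/2}/r+re^{\Lambda t}\big).
$$
Taking the supremum, and using \eqref{e:scales}, we obtain
$$
K(t)\le e^{-\lambda(t-2t_0)}(1+|\nu|\h^{1/2})^2\,K(t)+C\h^\alpha.
$$
For $t\ge3t_0$ and small $\h$, the factor in front of $K(t)$ is at most $e^{-\lambda t_0/2}<1$. Hence $K(t)=\cO(\h^\alpha)$.
\end{proof}

\section{Norms of time averages: proof of Proposition~\ref{p:loc}}

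Fix a real profile $a\in C_c^\infty((-t_0,t_0))$ with $\|a\|=1$ and $(\int a)^2\ge t_0$. Any normalized profile close in $L^2$ to the constant $(2t_0)^{-1/2}$ will do. Put
$$
u=Ja,\qquad c(t)=\la U(t)u,u\ra,\qquad \sigma=\int_{-3t_0}^{3t_0}c(t)\,dt.
$$
The number $\sigma$ is real since $c(-t)=\overline{c(t)}$, and bounded since $\|u\|\to1$.

We first bound $\sigma$ from below. For $|t|\le3t_0$, the translate $a_t=a(\cdot-t)$ is supported in $(-s_0,s_0)$, and
$$
\partial_t\big(U(-t)Ja_t\big)=iU(-t)\big(LJa_t+iJa_t'\big).
$$
By Lemma~\ref{l:beam}(a), $\|U(t)u-Ja_t\|\le C_1|t|$. By Lemma~\ref{l:beam}(b) it follows that $|c(t)-\la a_t,a\ra|\le C_1|t|+\cO(\h^{1/2})$. The function $t\mapsto\la a_t,a\ra$ is supported in $[-2t_0,2t_0]$ and has integral $(\int a)^2$. Thus
\begin{equation}\label{e:sigma}
\sigma\ge t_0-9C_1t_0^2-\cO(\h^{1/2})\ge t_0/2.
\end{equation}

For a real, $\h$-independent function $\chi\in C_c^\infty((0,\alpha))$, define
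$$
u_\chi=T^{-1/2}\int\chi(t/T)\,U(t)u\,dt,\qquad k(y)=\int\chi(y+y')\chi(y')\,dy'.
$$
The function $k$ is smooth and supported in $[-1,1]$, and $k(0)=\|\chi\|^2$. Splitting the following integral at $|t|=3t_0$ and using Lemma~\ref{l:return}, we get
\begin{equation}\label{e:norm}
\|u_\chi\|^2=\int k(t/T)\,c(t)\,dt=\sigma\|\chi\|^2+\cO(T^{-1}+T\h^\alpha).
\end{equation}
Now fix any such $\chi\ne0$. By \eqref{e:sigma} and \eqref{e:norm}, $\|u_\chi\|$ is bounded away from $0$. We set
$$
v_\h=u_\chi/\|u_\chi\|,\qquad \Pi_\h=\one_{[0,\h^\alpha]}(Q),
$$
and check the three claims.

(i) Since $LU(t)=i\partial_tU(t)$, integration by parts gives $Lu_\chi=-iT^{-1}u_{\chi'}$. Formula \eqref{e:norm}, applied to $\chi'$, shows that $\|u_{\chi'}\|$ is bounded. So $\|Lv_\h\|\le C/T$.

(ii) For $|t|\le(1-\alpha)T$, the state $U(t)u_\chi$ only involves the states $U(t')u$ with $|t'|\le T$. By \eqref{e:gronwall} and Lemma~\ref{l:beam}(d), these satisfy $\|U(t')u\|_Q\le Cre^{\Lambda T}=C\h^\alpha$. Hence
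$$
\|(I-\Pi_\h)U(t)v_\h\|\le\h^{-\alpha/2}\|U(t)v_\h\|_Q\le CT^{1/2}\h^{\alpha/2}\longrightarrow0.
$$
By \eqref{e:scales}, this covers the required range of times.

(iii) If $g\in C_c^\infty(T^*M)$ equals $1$ near $\gamma$, then $f=(1-g)/q$ belongs to $\cA$. By \eqref{e:prod}, $I-\Op(g)=Q\Op(f)+\cO(\h)$. The claim follows from $\|\Pi_\h Q\|\le\h^\alpha$. \qed

\section{Small logarithmic widths: proof of Theorem~\ref{t:main}}

Take $C_\beta$, $v_\h$, $\Pi_\h$ from Proposition~\ref{p:loc}, and write
$$
\eta=\frac{\eps}{|\log\h|},\qquad T_\beta=\frac{\beta|\log\h|}{2\lambda},\qquad\text{so that}\quad\eta T_\beta=\frac{\beta\eps}{2\lambda}.
$$
Choose $R>0$ with $1-C_\beta/R>\sqrt\beta$, and let $w=\one_{[-R,R]}(|\log\h|\,L)\,v_\h$. By (i) and the spectral theorem, $\|v_\h-w\|\le C_\beta/R$. By (ii), for small $\h$,
\begin{equation}\label{e:stay}
\|\Pi_\h U(t)w\|^2\ge\beta\ge\beta\|w\|^2\qquad\text{for }|t|\le T_\beta.
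\end{equation}
In particular $w\neq0$. Consider the projections $w_\omega=\one_{[\omega-\eta,\omega+\eta]}(L)\,w$, for $\omega\in\R$. The spectral theorem gives
$$
\int_\R\|w_\omega\|^2\,d\omega=2\eta\|w\|^2,\qquad \int_\R e^{-it\omega}\,w_\omega\,d\omega=\frac{2\sin\eta t}{t}\,U(t)w.
$$
We apply $\Pi_\h$ to the second identity. Plancherel's formula and \eqref{e:stay} then yield
\begin{align*}
\int_\R\|\Pi_\h w_\omega\|^2\,d\omega&=\frac2\pi\int_\R\frac{\sin^2\eta t}{t^2}\,\|\Pi_\h U(t)w\|^2\,dt\\
&\ge\frac{4\beta\eta}{\pi}\,\|w\|^2\int_0^{\eta T_\beta}\frac{\sin^2y}{y^2}\,dy\ =\ \delta\int_\R\|w_\omega\|^2\,d\omega,
\end{align*}
with $\delta$ as in \eqref{e:weight}. Hence there is $\omega=\omega(\h)$ such that $w_\omega\ne0$ and $\|\Pi_\h w_\omega\|^2\ge\delta\|w_\omega\|^2$. We define
$$
\psi_\h=w_\omega/\|w_\omega\|,\qquad E_\h=E_0+\h\omega.
$$
By construction $\|(P-E_\h)\psi_\h\|\le\h\eta=\eps\h/|\log\h|$. Moreover $w_\omega\ne0$ forces $|\omega|\le(R+\eps)/|\log\h|$. So the width and the center are as stated.

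Let $\mu_{sc}$ be a semiclassical measure of $(\psi_\h)$, and let $g\in C_c^\infty(T^*M;[0,1])$ be equal to $1$ near $\gamma$. By (iii) and \eqref{e:prod},
$$
\delta\le\|\Pi_\h\psi_\h\|^2\le\|\Op(g)\psi_\h\|^2+o(1)=\la\Op(g^2)\psi_\h,\psi_\h\ra+o(1).
$$
Thus $\int g^2\,d\mu_{sc}\ge\delta$. Letting the support of $g$ shrink to $\gamma$, we conclude that $\mu_{sc}(\gamma)\ge\delta$. The expansion in \eqref{e:weight} follows from $\sin^2y/y^2=1+\cO(y^2)$. \qed

\end{document}
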